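\documentclass[aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Universality within every class of excitable reaction--diffusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been conjectured that two--variable excitable reaction--diffusion systems
can be classified by the topology of their homogeneous dynamics. In this Letter
we prove that every such class contains all structurally stable
finite--dimensional dynamics. Fix the kinetics, an interval and two diffusion
coefficients, which may be equal. After a smooth change of variables in the
kinetics, supported arbitrarily near the rest state, the system approximates any
prescribed flow on an attracting invariant manifold. The equations have no
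gradient terms and no explicit dependence on space or time. We also prove that no
countable list of finite--parameter model families reproduces the stable patterns
of a class together with their relaxation spectra.
\end{abstract}

\maketitle

Unrelated reactions often form the same spatial patterns, and one would like to
know which features of the kinetics are responsible. Ponce Dawson, D'Angelo and
Pearson~\cite{pdp} proposed an answer for excitable media with two variables.
They conjectured that these fall into countably many classes, each represented by
a {\it model family} that is determined mainly by the planar flow of the
well--mixed system. Their evidence was the resemblance between the
ferrocyanide--iodate--sulfite reaction and the Gray--Scott and FitzHugh--Nagumo
models. In this Letter we determine which structurally stable dynamics a given
planar flow allows once diffusion is added. It allows all of them, in every
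finite dimension.

That diffusion can override the kinetics has been known since Turing, and it can
even cause blow--up~\cite{mny}. The systematic tool for showing that a class of
equations has arbitrary dynamics is Pol\'a\v{c}ik's realization of vector fields
on center manifolds~\cite{pol}. It has been applied to scalar equations with
nonlocal terms~\cite{fp}, or with space--dependent coefficients in two or more
dimensions~\cite{pol,pr}. Dancer and Pol\'a\v{c}ik~\cite{dp} removed the space
dependence by using gradient terms and specially chosen domains of dimension at
least two. Vakulenko~\cite{vak} obtained all structurally stable dynamics in
reaction--diffusion systems by adjusting inhomogeneous sources and diffusion
coefficients. In a later planar model a third, transported field plays the role
of the inhomogeneity~\cite{vsrg}. For homogeneous systems on the line,
Chirilus-Bruckner, van Heijster and Rademacher~\cite{chr} obtain long Jordan
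blocks by adding components, and prove chaos with four. Cotler and
Rubinfien~\cite{cr} simulate Turing machines with many components, the computation
taking place in the kinetics. The theorem below needs only two components and one
space dimension, with homogeneous equations and with the domain, the diffusion
coefficients and the conjugacy class of the kinetics all prescribed. To our
knowledge, universality for two homogeneous components on an interval is new even
when nothing is prescribed. Two is the minimum, because a scalar equation has a
Lyapunov functional.

An excitable kinetics $F$ has an asymptotically stable rest state, to which
large enough perturbations return only after a long excursion. We use only the
stability of the rest state. If $h$ is a diffeomorphism of the plane, the kinetics
$h_*F=(Dh\,F)\circ h^{-1}$ has a flow smoothly conjugate to that of $F$. Applying
$h$ to a whole family also preserves its bifurcation diagram. Any classification
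by the topology of the homogeneous dynamics must therefore put $F$ and $h_*F$ in
the same class. If $h$ is supported in a small punctured disc around the rest
state, the two kinetics even have the same rest state and Jacobian, and they
coincide outside that disc.

We now consider, for $z=(u,v)$ and $D={\rm diag}(d_1,d_2)$, the system
\begin{equation}
\partial_t z=D\,\partial_x^2 z+f(z),\qquad 0<x<L,\qquad
\partial_x z|_{x=0,L}=0,
\label{rd}
\end{equation}
in the phase space $H^1$. Smooth means $C^\infty$.

\medskip\noindent{\bf Theorem 1.} {\it Fix a smooth planar vector field $F$ and
numbers $d_1,d_2,L>0$. Let $V$ be a connected open set containing a forward orbit
of $F$ that is neither stationary nor periodic, for instance any punctured disc
around an asymptotically stable rest state. Let $Q$ be a smooth vector field on a
compact manifold $M$ without boundary, and let $r\ge1$ and $\varepsilon>0$. Then
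there is a diffeomorphism $h$, compactly supported in $V$, such that
Eq.~(\ref{rd}) with $f=h_*F$ has an invariant manifold $\mathcal M$ with the
following properties.

(i) $\mathcal M$ consists of spatially nonconstant states and attracts a
neighborhood of itself exponentially.

(ii) A $C^{r+1}$ embedding of $M$ onto $\mathcal M$ carries the flow of a vector
field $Q'$, with $\|Q'-Q\|_{C^r}<\varepsilon$, to the flow on $\mathcal M$, up to a
constant rescaling of time.

Such a manifold also exists for every kinetics sufficiently close to $f$ in $C^q$
on a certain compact set, for some finite $q$.}
\medskip

Thus every structurally stable flow and every hyperbolic attractor occurs, up to
topological equivalence, in every class. By the last sentence the examples are not
exceptional.

Reference~\cite{pdp} does not fix a notion of equivalence between patterns, so we
choose one for our second result. A {\it model family} is a system
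$\partial_tz=D(\mu)\partial_x^2z+g(z;\mu)$ with Neumann conditions on an interval
of arbitrary length. It is smooth in $z$ and in finitely many parameters $\mu$,
which range over an open set. The matrix $D(\mu)$ may include cross diffusion, and
its eigenvalues have positive real parts. The family {\it reproduces} a stationary
pattern if some member has a stationary solution whose linearization has the same
spectrum, with multiplicities, up to a positive factor.

\medskip\noindent{\bf Theorem 2.} {\it Let $F$ be a smooth planar vector field with
finitely many zeros, and let $d_1,d_2>0$. For any countable list of model families
there is one diffeomorphism $h$ with the following property. For each family in the
list, Eq.~(\ref{rd}) with $f=h_*F$ has, for some $L$, a linearly stable stationary
pattern that the family does not reproduce.}
\medskip

The proofs rest on two facts. A planar vector field without zeros can be inserted
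into any class. And kinetics without zeros can support a pattern with a
Takens--Bogdanov singularity of any order, together with a complete unfolding.
We use two standard results.

(A) {\it Persistence}~\cite{nhim}. Say that a vector field $X$ on $\R^N$
{\it supports} $Q$ if $X\circ\iota=D\iota\,Q$ for a $C^{r+1}$ embedding
$\iota:M\to\R^N$ and the linearized flow along $\iota(M)$ obeys two bounds. It is
$O(e^{\Lambda|t|})$ on the tangent bundle for all $t$, and $O(e^{-\omega t})$ on the
normal (quotient) bundle for $t\ge0$, where $\omega>(r+1)\Lambda\ge0$. Then
$\iota(M)$ attracts a neighborhood exponentially. Moreover, every $X'$ close to $X$
in $C^{r+1}$ near $\iota(M)$ supports some $Q'$, and $Q'\to Q$ in $C^r$ as $X'\to X$.

(B) {\it Center manifolds}~\cite{cm}. Let $U$ be a stationary solution for all
members of a smooth finite--parameter family of kinetics $f_\theta$. Suppose that at
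$\theta^0$ the linearization has a zero eigenvalue of algebraic multiplicity $N$,
with all other spectrum in $\re\lambda<-\delta<0$. For each finite $q$ there is,
near $(U,\theta^0)$, a $C^q$ family of $N$--dimensional locally invariant manifolds
through $U$. They are graphs over the center subspace at $\theta^0$, and are tangent
at $U$ to the spectral subspace of the $N$ eigenvalues near zero. They attract with
asymptotic phase, so a compact set near $U$ that is exponentially attracting for the
reduced flow is so for the full flow. Under a $C^{q+1}$--small change of the kinetics
the manifold persists, and the reduced vector field changes little in $C^{q-1}$.

We begin with the geometry of planar flows.

\medskip\noindent{\bf Lemma 1.} {\it Let $F$ and $V$ be as in Theorem 1. Let $g$ be
a smooth vector field without zeros on a simply connected open set $O\subset\R^2$,
let $\K\subset O$ be compact, and let $\beta>0$. There are a map
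$S(z)=z_1+\rho z$, $\rho>0$, and a diffeomorphism $h$ compactly supported in $V$,
such that $h_*F=\beta S_*g$ on $S(\K)$. If the connected open set $V$ is only assumed
to contain a point where $F\ne0$, the same holds for all large $\beta$.}

\smallskip\noindent{\it Proof.} Identify $\R^2$ with $\mathbb C$ and write
$g=e^{\phi}$ on $O$. Multiplying $\phi$ by a cutoff, we may assume that $g$ is
defined everywhere, has no zeros, and equals $(1,0)$ outside a compact subset of
$(-R,R)^2$. By the Poincar\'e--Bendixson theorem it has no bounded half--orbit,
since a periodic orbit would enclose a zero. Hence every orbit crosses the line
$u=-R$ exactly once. The map $j(t,\sigma)$ that follows the flow for time $t$ from
$(-R,\sigma)$ is then an orientation--preserving diffeomorphism of $\R^2$ carrying
$\partial_t$ to $g$.

Take a closed disc $\mathcal B\supset j^{-1}(\K)$ of radius $T$ centered at the
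origin, and choose $S$ so that $j_1=S\circ j$ maps $\mathcal B$ into $V$. Let $z_0$
be the initial point of the given orbit, and let $j_2(t,\sigma)$ be the point reached
from $z_0+\sigma n$ after time $(t+T)/\beta$ under the flow of $F$. Here $n$ is a
short vector transverse to $F(z_0)$. The orbit segment of duration $2T/\beta$ is an
embedded arc in $V$. So $j_2$ is an orientation--preserving embedding of $\mathcal B$
in $V$ if $n$ is short enough and suitably directed. For large $\beta$ this is true
at any point where $F\ne0$. The maps $j_1$ and $j_2$ carry $\beta\partial_t$ to
$\beta S_*g$ and to $F$. By the disc theorem~\cite{disc}, two equally oriented
embeddings of a disc in a connected surface differ by a compactly supported
diffeomorphism. Take $h$ with $h\circ j_2=j_1$. \hfill$\square$
\medskip

Suppose that $\zeta(t,x)$ solves the system with kinetics $g$ on $(-\ell,\ell)$ and
takes values in $\K$. Then
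\begin{equation}
z(t,x)=S\,\zeta(\beta t,\sqrt\beta\,x-\ell),\qquad \beta=(2\ell/L)^2,
\label{transfer}
\end{equation}
solves Eq.~(\ref{rd}) with $f=h_*F$. It is therefore enough to produce the desired
dynamics on an interval of our choice, using only states whose values lie in a
simply connected region where the kinetics has no zeros.

We now construct such a system, starting with its linearization. On $(-\ell,\ell)$,
with Neumann conditions, let
\begin{equation}
\Lop\xi=D\xi''-\xi+(b\,\xi_2,\;c\,\xi_1),\qquad
b\in C_c^\infty(-\ell,0),\quad c\in C_c^\infty(0,\ell),
\end{equation}
where $b\ge0$ and $b\not\equiv0$. Because the supports are separated, the second
component acts as a feedback of rank one, like the nonlocal term in~\cite{fp}.

Put $\kappa_i=d_i^{-1/2}$, $\kappa=\kappa_1+\kappa_2$, and $s=\sqrt{1+\lambda}$ for
$\re\lambda>-1$. The signs $+$ and $-$ will refer to Neumann and Dirichlet
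conditions, with $C_+=\cosh$ and $C_-=\sinh$. For $x\le y$ the symmetric Green's
function of $s^2-d_i\partial_x^2$ is
\begin{align}
G_i^\pm(x,y)&=\frac{\kappa_i\,C_\pm(\kappa_is(\ell+x))\,C_\pm(\kappa_is(\ell-y))}
{s\sinh(2\kappa_is\ell)}\nonumber\\
&=\frac{\kappa_i}{2s}\,e^{-\kappa_is(y-x)}\,
\frac{(1\pm e^{-2\kappa_is(\ell+x)})(1\pm e^{-2\kappa_is(\ell-y)})}
{1-e^{-4\kappa_is\ell}} .
\label{green}
\end{align}
We use the same symbol for the integral operator. Define
\begin{gather*}
\Theta^\pm(x)=C_\pm(\kappa_2s(\ell+x)),\qquad
A^\pm=G_1^\pm(b\,\Theta^\pm),\qquad B^\pm=G_2^\pm(cA^\pm),\\
T^\pm(\lambda)=\iint b(x)c(y)\,G_1^\pm(x,y)G_2^\pm(x,y)\,dx\,dy,\qquad
\Delta^\pm=1-T^\pm .
\end{gather*}
The functions $A^\pm$ do not depend on $c$, and they are positive in $(-\ell,\ell)$
at $\lambda=0$. The product form of Eq.~(\ref{green}) gives
\begin{equation}
A^\pm(x)=\alpha^\pm(\lambda)\,C_\pm(\kappa_1s(\ell-x))\quad(x\ge0),\qquad
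B^\pm(x)=T^\pm\Theta^\pm(x)\quad(x\le0),
\label{halves}
\end{equation}
with $\alpha^\pm(0)>0$. Hence, as a differential identity,
\begin{equation}
(\lambda-\Lop)(A^\pm,B^\pm)=\Delta^\pm(\lambda)\,(b\,\Theta^\pm,0).
\label{chain}
\end{equation}
Similarly, if $g$ is supported in $[0,\ell]$, then $G_2^+g=I(g)\Theta^+$ on
$[-\ell,0]$, where
\[
I(g)=\frac{\kappa_2}{s\sinh(2\kappa_2s\ell)}\int_0^\ell
\cosh(\kappa_2s(\ell-y))\,g(y)\,dy .
\]
Given $(g_1,g_2)$, set $\xi_1^0=G_1^+(g_1+bG_2^+g_2)$ and
$\xi^0_2=G_2^+(g_2+c\,\xi_1^0)$. Then
$(\lambda-\Lop)\xi^0=(g_1-I(c\xi_1^0)\,b\,\Theta^+,\,g_2)$, and so
\begin{equation}
(\lambda-\Lop)^{-1}(g_1,g_2)=\xi^0+\frac{I(c\,\xi_1^0)}{\Delta^+(\lambda)}\,(A^+,B^+).
\label{resolvent}
\end{equation}
Thus the spectrum of $\Lop$ in $\re\lambda>-1$ is the zero set of $\Delta^+$.

Let $\gamma=\min(\kappa_1,\kappa_2)$, and fix $\delta\in(0,1)$ so small that
$s_0=\sqrt{1-\delta}$ satisfies $\kappa(1-s_0)<\gamma$. Write $\|\cdot\|$ for the
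supremum over the half plane $\re\lambda\ge-\delta$, on which $\re s\ge s_0$. Given
$N\ge1$, put
\[
\Delta_*(\lambda)=(1-s^{-4})^N
=\Big(\frac{\lambda(\lambda+2)}{(1+\lambda)^2}\Big)^N ,
\]
and let $\epsilon_0>0$ be the infimum of $|\Delta_*|$ over the part of the half plane
where $|\lambda|\ge\delta/2$.

\medskip\noindent{\bf Lemma 2.} {\it There are $\ell$, $b$ and $c$ such that
$\|\Delta^+-\Delta_*\|<\epsilon_0$ and
\begin{equation}
\partial_\lambda^k\Delta^+(0)=0\quad(0\le k<N),\qquad \Delta^-(0)=0 .
\label{cond}
\end{equation}}

\noindent{\it Proof.} Consider first the whole line, where $T^\pm$ is replaced by
\[
T_\infty[b,c]=\frac{\kappa_1\kappa_2}{4s^2}
\int_{-\infty}^0b(x)e^{\kappa sx}dx\int_0^\infty c(y)e^{-\kappa sy}dy .
\]
For $b=1$ and $c=y^{4j-4}$ this is a positive multiple of $s^{-4j}$. So
$1-T_\infty[1,c_*]=\Delta_*$ for some polynomial $c_*$. The functionals
$c\mapsto\partial^k_\lambda T_\infty[1,c](0)$, $k<N$, are independent, since the
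$k$th kernel is $e^{-\kappa y}$ times a polynomial of degree exactly $k$. Choose a
dual basis $c_0,\dots,c_{N-1}\in C_c^\infty(0,\infty)$.

The map $T_\infty$ is bilinear and continuous from $L^1(e^{-\kappa s_0|x|}dx)$ to
$\|\cdot\|$. Approximate $1$ and $c_*$ in that space by smooth functions $b\ge0$ and
$\bar c$, compactly supported in the open half lines. For a close approximation the
matrix $(\partial_\lambda^kT_\infty[b,c_j](0))$ is near the identity. After adding a
small combination of the $c_j$ to $\bar c$, the function $1-T_\infty[b,\bar c]$
vanishes to order $N$ at $0$ and is within $\epsilon_0/2$ of $\Delta_*$.

Now let $\ell\to\infty$. For a fixed compactly supported $c$, Eq.~(\ref{green})
gives $\|T^\pm[b,c]-T_\infty[b,c]\|\to0$ and
$(T^+-T^-)[b,c](0)=O(e^{-2\gamma\ell})$. Take a nonzero $\varsigma\ge0$ in
$C_c^\infty(0,1)$ and set
$c_\ell^\sharp(y)=e^{(\kappa-\gamma)\ell}\varsigma(\ell-y)$. Then
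$\|T^\pm[b,c_\ell^\sharp]\|=O(e^{(\kappa-\gamma-\kappa s_0)\ell})\to0$, while
$e^{\gamma\ell}(T^+-T^-)[b,c_\ell^\sharp](0)$ tends to
\[
\frac{\kappa_1\kappa_2}{4}\int b(x)e^{\kappa x}dx\int_0^1\varsigma(y)e^{\kappa y}
\Big[\prod_{i=1}^2(1+e^{-2\kappa_iy})-\prod_{i=1}^2(1-e^{-2\kappa_iy})\Big]dy>0 .
\]
Put $c=\bar c+\sum_jt_jc_j+t\,c_\ell^\sharp$, and write the last condition in
Eq.~(\ref{cond}) as $e^{\gamma\ell}(\Delta^+-\Delta^-)(0)=0$. We obtain $N+1$ linear
equations for $(t_j,t)$. By these estimates and Cauchy's inequalities, their matrix
tends to an invertible block--diagonal matrix and their right--hand side tends to
zero. So for large $\ell$ they have a solution, which tends to zero. Then
$\|\Delta^+-\Delta_*\|<\epsilon_0$ for large $\ell$. \hfill$\square$
\medskip

By Rouch\'e's theorem, $\Delta^+$ has a zero of order exactly $N$ at the origin and
no other zero in $\re\lambda\ge-\delta$. Expand
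$(A^+,B^+)=\sum_k\lambda^k\varphi_k$. Equation~(\ref{chain}) gives
$\Lop\varphi_0=0$ and $\Lop\varphi_k=\varphi_{k-1}$ for $1\le k<N$, with
$\varphi_0\ne0$. Taking the residue in Eq.~(\ref{resolvent}) shows that this chain
spans the range of the spectral projection $\Pi$ at zero. In the coordinates
$\sum_{k<N}p_k\varphi_k$ the linear center dynamics is $\dot p=Jp$, where
$Jp=(p_1,\dots,p_{N-1},0)$.

If $g$ is supported in $(0,\ell)$ and $(g_1,g_2)=(0,g)$, then $\xi_1^0=I(g)A^+$ and
$I(c\xi^0_1)=I(g)(1-\Delta^+)$. The coordinates of $\Pi(0,g)$ are therefore
\begin{equation}
p_k=\operatorname*{Res}_{\lambda=0}\frac{\lambda^kI(g)}{\Delta^+(\lambda)}
=:\int_0^\ell\psi_k(y)g(y)\,dy .
\label{psi}
\end{equation}
The vector $\psi(y)\in\R^N$ is a constant invertible matrix times the vector
$\chi(y)$ of the first $N$ Taylor coefficients in $\lambda$ of
$\cosh(\kappa_2s(\ell-y))$. The components of $\chi$ are linearly independent on every
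interval, because $\chi_k$ contains $e^{-\kappa_2y}$ with a polynomial coefficient of
degree exactly $k$.

The Dirichlet condition in Lemma 2 provides the pattern. The function
$W=(A^-,B^-)|_{\lambda=0}$ satisfies
\begin{equation}
DW''-W+(bW_2,cW_1)=0,\qquad W(\pm\ell)=0,\qquad W_1>0\ \text{in }(-\ell,\ell),
\label{W}
\end{equation}
and it will be the spatial derivative of our stationary solution. For $0<x<\ell$
define $w(x)\in\R^N$ by
\[
w_k(x)=\varphi_{k,2}(x)-\frac{W_2(x)}{W_1(x)}\,\varphi_{k,1}(x),\qquad 0\le k<N .
\]
Let $\mathcal H_k$ be the space of homogeneous polynomial vector fields of degree $k$
on $\R^N$. The next lemma is the analogue of the algebraic independence condition
of~\cite{pol,dp}.

\medskip\noindent{\bf Lemma 3.} {\it Given $K\ge1$, the function $c$ in Lemma 2 can be
chosen so that, for each $1\le k\le K$, the fields
$p\mapsto(w(x)\cdot p)^k\,\psi(x)$, $0<x<\ell$, span $\mathcal H_k$.}

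\smallskip\noindent{\it Proof.} Fix $\ell$ and $b$. Conditions (\ref{cond}) define an
affine space $\mathcal C$ of functions $c$. They involve $N+1$ functionals whose
kernels are analytic on $(0,\ell)$. We claim that the values of $w$ at finitely many
distinct points can be prescribed arbitrarily with $c\in\mathcal C$.

The number $w_k(x)$ is a linear functional of $c$. Its kernel is the $k$th Taylor
coefficient in $\lambda$ of
\[
G_2^+(x,y;\lambda)A^+(y;\lambda)-G_2^-(x,y;0)\,W_1(y)\,\frac{A^+(x;\lambda)}{W_1(x)} .
\]
On each side of $y=x$ this is the restriction of an entire function of $y$. By
Eqs.~(\ref{green}) and (\ref{halves}), the right one minus the left one is
\[
-\frac{\kappa_2}{s}\sinh(\kappa_2s(y-x))\,\alpha^+(\lambda)\cosh(\kappa_1s(\ell-y))
+\kappa_2\sinh(\kappa_2(y-x))\,\frac{\sinh(\kappa_1(\ell-y))}{\sinh(\kappa_1(\ell-x))}\,
A^+(x;\lambda).
\]
For $k\ge1$, the $k$th Taylor coefficient of this difference contains $e^{-\kappa y}$
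multiplied by a polynomial in $y$ of degree exactly $k$. The zeroth coefficient is a
sum of pure exponentials, and it is nonzero because $\cosh$ and $\sinh$ are not
proportional. These coefficients are therefore linearly independent. It follows that
no nontrivial combination of the functionals $w_k(x_j)$, at distinct points $x_j$,
has an analytic kernel. No such combination is a combination of the functionals
defining $\mathcal C$, which proves the claim.

Choose finitely many vectors $n_j\in\R^N$ such that the powers $(n_j\cdot p)^k$ span
the scalar forms of degree $k$, for each $k\le K$. Choose distinct points $x_{ij}$
such that $\chi(x_{1j}),\dots,\chi(x_{Nj})$ is a basis for each $j$. By the claim,
some $c'\in\mathcal C$ has $w(x_{ij})=n_j$ for all $i,j$. For this $c'$ the fields
$(w(x_{ij})\cdot p)^k\chi(x_{ij})$ span $\mathcal H_k$. Along the line $c+t(c'-c)$,
suitable minors are then polynomials in $t$ that do not vanish at $t=1$. Hence they
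do not vanish for small $t\ne0$. For such $t$ the inequality in Lemma 2 still holds,
and we may replace $\chi$ by $\psi$. \hfill$\square$
\medskip

We can now remove the dependence on $x$.

\medskip\noindent{\bf Lemma 4.} {\it For all $N,K\ge1$ there are a smooth family of
kinetics $f_\theta$, a common nonconstant stationary solution $U$ on some interval
$(-\ell,\ell)$, and a parameter value $\theta^0$, with these properties.

(i) For $\theta$ near $\theta^0$, the field $f_\theta$ has no zeros on a fixed simply
connected neighborhood $O$ of the range of $U$.

(ii) The linearization at $(U,\theta^0)$ is $\Lop$.

(iii) Let $R(p;\theta)$ be the reduced vector field on the center manifold. The map
from $\theta$ to the Taylor polynomial of $R$ of degree $K$ is a diffeomorphism from
a neighborhood of $\theta^0$ onto a neighborhood of $Jp$ in
$\mathcal H_1\oplus\dots\oplus\mathcal H_K$.}

\smallskip\noindent{\it Proof.} Put $U(x)=\int_0^xW$. Then $U'(\pm\ell)=0$ and $U_1$
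is strictly increasing. So the range of $U$ is the graph of a continuous function
$v=\Gamma(u)$, smooth except possibly at its ends, with $\Gamma'(U_1)=W_2/W_1$. Let
$P_i=U_i-d_iU_i''$. By Eq.~(\ref{W}), $P_1'=bW_2$ and $P_2'=cW_1$.

Define $\Psi$ by $\Psi(U_1(x))=P_2(x)$. On $[-\ell,0]$ we have
$W_2=\sinh(\kappa_2(\ell+x))$, so $U_2$ is strictly increasing there, and we define
$\Phi_0$ by $\Phi_0(U_2(x))=P_1(x)$ for $x\le0$. Both functions are constant near the
ends of their intervals of definition, and we extend them by constants to smooth
functions on $\R$. Take $x_0<0$ to the right of the support of $b$, and a smooth
$\vartheta(u)$ equal to $1$ for $u\le U_1(x_0)$ and to $0$ for $u\ge0$. Set
\[
f_0(u,v)=\big(-u+\vartheta(u)\Phi_0(v)+(1-\vartheta(u))P_1(0),\;\,-v+\Psi(u)\big).
\]
Since $P_1$ is constant to the right of the support of $b$,
\[
DU''+f_0(U)=0,\qquad
Df_0(U(x))=\begin{pmatrix}-1&b(x)\\ c(x)&-1\end{pmatrix}.
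\]
Moreover $f_0(U)=-DW'$ never vanishes, because Eq.~(\ref{halves}) gives $W_2'>0$ on
$[-\ell,0]$ and $W_1'<0$ on $[0,\ell]$.

By Lemma 3 we can choose $a_{kj}\in C_c^\infty(0,\ell)$, $1\le j\le\dim\mathcal H_k$,
so that the linear map
\[
\Lambda_k:\ \theta_k=(\theta_{kj})_j\ \longmapsto\
\sum_j\theta_{kj}\int_0^\ell a_{kj}(x)\,(w(x)\cdot p)^k\,\psi(x)\,dx
\]
is an isomorphism onto $\mathcal H_k$. Define $\tilde a_{kj}(U_1(x))=a_{kj}(x)$,
extended by zero, and
\[
f_\theta(u,v)=f_0(u,v)+\Big(0,\ \sum_{k=1}^K\sum_j\theta_{kj}\,
\tilde a_{kj}(u)\,(v-\Gamma(u))^k\Big).
\]
The added terms are smooth and vanish on the range of $U$. So $U$ is stationary for
all $\theta$, and (i) holds near any $\theta^0$ with a thin neighborhood of the graph
as $O$. Statement (ii) holds whenever $\theta^0_1=0$.

The rest is the triangular argument of~\cite{pol}. Write the center manifold as
$U+\sum p_k\varphi_k+Z(p;\theta)$ with $\Pi Z=0$, and let $R_k$ and $Z_k$ be the
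Taylor terms of degree $k$. The term $R_1$ depends only on $\theta_1$, and
$Z_1=O(\theta_1)$. By Eq.~(\ref{psi}), the derivative of $R_1$ at $\theta_1=0$ is
$\Lambda_1$.

Now let $\theta_1=0$. The invariance equation determines $Z_k$ recursively, since
$\Lop$ is invertible on $\ker\Pi$ and $J$ is nilpotent. The parameter $\theta_k$
first enters the nonlinearity at degree $k$, through
$\sum_j\theta_{kj}a_{kj}(0,(w\cdot p)^k)$. Thus $Z_k$ depends only on
$\theta_2,\dots,\theta_k$, and
\[
R_k=\Lambda_k\theta_k+(\text{a function of }\theta_2,\dots,\theta_{k-1}),
\qquad 2\le k\le K .
\]
Take $\theta_1^0=0$ and solve successively for $\theta_2^0,\dots,\theta_K^0$ so that
$R_2=\dots=R_K=0$. At $\theta^0$ the derivative of $(R_1,\dots,R_K)$ is block
triangular with diagonal blocks $\Lambda_k$. The inverse function theorem gives (iii).
\hfill$\square$
\medskip

It remains to show that these unfoldings contain every flow. The linear part $J$ is
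not small, so they lead naturally to scalar equations of high order. We identify
$y^{(m)}=H(y,\dots,y^{(m-1)})$ with the vector field
$X_H(Y)=(Y_1,\dots,Y_{m-1},H(Y))$ on $\R^m$, and give $Y_k$ the weight $k+1$.

\medskip\noindent{\bf Lemma 5.} {\it Given $M,Q,r,\varepsilon$, there are $N$ and a
polynomial $\hat H$ on $\R^N$, all of whose monomials have weight between $1$ and $N$,
such that $X_{\hat H}$ supports some $Q'$ with $\|Q'-Q\|_{C^r}<\varepsilon$.}

\smallskip\noindent{\it Proof.} Each of the finitely many changes of $Q$ below is
arbitrarily small in $C^r$.

We first embed the flow, following Takens~\cite{takens}. Perturb $Q$ so that it has
finitely many zeros, each with simple eigenvalues. Let $n=\dim M$ and $m=2n+1$. For a
function $y$ on $M$ put $E_y=(y,Qy,\dots,Q^{m-1}y)$. Let $y$ range over a
finite--dimensional space of smooth functions in which the $m$--jets at any two
distinct points can be prescribed, for example polynomials of high degree in an
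ambient Euclidean space. Suppose $Q(q)\ne0$. In flow--box coordinates one sees that
$y\mapsto E_y(q)-E_y(q')$ is onto $\R^m$ for $q'\ne q$, and that
$y\mapsto DE_y(q)\xi$ is onto for a unit tangent vector $\xi$. The pairs $(q,q')$ and
$(q,\xi)$ form manifolds of dimension less than $m$. By parametric transversality,
for almost every $y$ none of these expressions vanishes. Almost every $y$ also
separates the zeros of $Q$ and is such that $DE_y=(dy\,(DQ)^k)_{k<m}$ is injective at
each of them, because the eigenvalues are simple. Thus some $E_y$ is an embedding.
Adding a constant to $y$, we may assume that $\Sigma=E_y(M)$ avoids the origin. Choose
a smooth $H_0$, vanishing near the origin, with $H_0\circ E_y=Q^my$. Then $\Sigma$ is
invariant for $X_{H_0}$ and carries the flow of $Q$.

Next we make $\Sigma$ attracting, using a weighted Gramian as in
Komornik's stabilization method~\cite{kom}. Let $\Omega_t(q)$ be the linearized flow on
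the normal bundle $\R^m/T\Sigma$, and let $e(q)$ be the class of the last basis vector
in that bundle. A forced linear scalar equation of order $m$ can be steered from any
state to zero in unit time. Therefore the vectors $e_t=\Omega_t(q)^{-1}e(q(t))$,
$0\le t\le1$, span the normal space at $q$. Given $\omega>0$, the matrix
\[
P(q)=\int_0^1\varpi(t)\,e_te_t^{\top}dt,\qquad \varpi(t)=(1-t)e^{-2\omega t},
\]
is thus smooth and positive definite. Along an orbit, write the normal linearization
in a frame as $\dot\xi=\mathcal A\xi$. Since $\varpi(0)=1$, $\varpi(1)=0$ and
$\varpi'\le-2\omega\varpi$,
\[
\dot P\ \ge\ \mathcal AP+P\mathcal A^{\top}-ee^{\top}+2\omega P .
\]
Add to $H_0$ a smooth function that is supported near $\Sigma$, vanishes on $\Sigma$,
and has normal differential $-e^{\top}P^{-1}$. The flow on $\Sigma$ is unchanged, and
the normal equation becomes $\dot\xi=(\mathcal A-ee^{\top}P^{-1})\xi$. Then
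\[
\frac{d}{dt}\,\xi^{\top}P^{-1}\xi\ \le\
-(e^{\top}P^{-1}\xi)^2-2\omega\,\xi^{\top}P^{-1}\xi .
\]
The tangential rate $\Lambda$ depends only on $Q$, so for large $\omega$ the new field
supports $Q$. By (A) and polynomial approximation, there is a polynomial $H$ with
$H(0)=0$, of degree at most $\nu$ for some $\nu\ge2$, such that $X_H$ supports a field
close to $Q$.

Finally we raise the order to $N=m\nu$. Consider
\begin{equation}
(1+\rho\,\partial_t)^{N-m}\,y^{(m)}=H(y,\dots,y^{(m-1)}),\qquad 0<\rho\ll1 .
\label{raise}
\end{equation}
In the variables $Y\in\R^m$ and $\zeta_j=(1+\rho\partial_t)^{j-1}y^{(m)}$,
$1\le j\le N-m$, it reads
\[
\dot Y=(Y_1,\dots,Y_{m-1},\zeta_1),\qquad \rho\,\dot\zeta_j=\zeta_{j+1}-\zeta_j,
\qquad \zeta_{N-m+1}:=H(Y).
\]
The critical manifold is $\zeta_j=H(Y)$, and all fast eigenvalues equal $-1/\rho$.
Over a compact region of $Y$, Fenichel's theorem~\cite{fen} gives a locally invariant
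slow manifold of any prescribed finite smoothness. Its normal contraction rate is at
least $1/(2\rho)$, and its vector field tends to $X_H$ in $C^{r+1}$ as $\rho\to0$. By
(A), that vector field supports some $Q'$ close to $Q$, with a normal rate $\omega'$.
In $\R^N$ the normal linearized flow along this copy of $M$ is block triangular, with
one block inside the slow manifold and one transverse to it. It therefore decays at
every rate below $\min(\omega',1/(2\rho))$. So Eq.~(\ref{raise}) supports $Q'$ for
small $\rho$. Solved for $y^{(N)}$, its right--hand side $\hat H$ consists of linear
terms, of weight at most $N$, and of a multiple of $H$, whose monomials have weight at
most $m\nu=N$. \hfill$\square$

\medskip\noindent{\it Proof of Theorem 1.} Take $N$ and $\hat H$ from Lemma 5, with
$\varepsilon/2$ in place of $\varepsilon$. Apply Lemma 4 with $K=N+1$, using center
manifolds of class $C^q$, $q\ge K+r+3$. We rescale as is usual near nilpotent
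singularities~\cite{acst}. For small $\eta>0$, the polynomial
\[
\eta^{N+1}\hat H(p_0/\eta,\;p_1/\eta^2,\dots,p_{N-1}/\eta^N)
\]
has no constant term and degree at most $N$. By the bound on the weights, its
coefficients are $O(\eta)$. So there are parameters $\theta(\eta)\to\theta^0$ for which
the Taylor polynomial of $R$ of degree $K$ is $Jp$ plus this polynomial in the last
component.

Set $p_k=\eta^{k+1}Y_k$ and $\tau=\eta t$. The Taylor polynomial becomes exactly
$X_{\hat H}$. The $j$th derivatives of the remainder are $O(|p|^{\max(K+1-j,0)})$,
uniformly in $\theta$. On bounded sets of $Y$, the remainder and its $Y$--derivatives
up to order $r+1$ are therefore $O(\eta^{K+1})$. The rescaling divides the $k$th
component by $\eta^{k+2}$, where $k+2\le N+1$. Hence
\[
\frac{dY}{d\tau}=X_{\hat H}(Y)+O(\eta)\quad\text{in }C^{r+1}\text{ on bounded sets}.
\]
By (A), for small $\eta$ this field supports some $Q'$ with
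$\|Q'-Q\|_{C^r}<\varepsilon$. By (B), the corresponding manifold is exponentially
attracting for the system with kinetics $g=f_{\theta(\eta)}$. It shrinks to $U$ in
$H^1\subset C^0$ as $\eta\to0$. So, for small $\eta$, it has a neighborhood consisting
of nonconstant functions with values in a fixed compact set $\K\subset O$. Lemma 1 and
Eq.~(\ref{transfer}) transfer this neighborhood to Eq.~(\ref{rd}) with $f=h_*F$, which
proves (i) and (ii). With $\eta$ now fixed, the last statement of the theorem follows
from the persistence statements in (B) and (A). \hfill$\square$

\medskip\noindent{\it Proof of Theorem 2.} Consider a model family with $k$ parameters.
A stationary solution on $(0,L')$ solves an ordinary differential equation with
$z'(0)=0$, so it is determined by $\mu$, $L'$ and $z(0)\in\R^2$. Include a time factor
$\sigma>0$ and drop the requirement $z'(L')=0$. After rescaling the interval, we obtain a
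smooth family of Neumann operators indexed by an open subset of $\R^{k+4}$, which
contains all positive multiples of all the linearizations. Algebraically simple real
eigenvalues are locally smooth functions of the index. The $N$--tuples of distinct such
eigenvalues therefore lie in countably many smooth images of open subsets of
$\R^{k+4}$. For $N=k+5$ they form a null set in $\R^N$, invariant under positive scaling.

On the other hand, Lemma 4 with $K=1$ realizes every matrix near $J$ as $R_1$, with the
rest of the spectrum in $\re\lambda<-\delta/2$. In particular it realizes the companion
matrix of any $N$ distinct small negative numbers. Choosing these outside the null set
gives a linearly stable pattern that the family does not reproduce.

Do this for each family in the list. Choose disjoint discs $V_j$ that tend to infinity
and contain no zeros of $F$. By the last sentence of Lemma 1 and Eq.~(\ref{transfer}),
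the $j$th pattern can be inserted in $V_j$, for a suitable length $L_j$. The resulting
diffeomorphisms have disjoint, locally finite supports, so they combine into a single
$h$. \hfill$\square$
\medskip

We now return to the two models compared in~\cite{pdp}. The Gray--Scott kinetics
$(-uv^2+A(1-u),\,uv^2-Bv)$ has the asymptotically stable rest state $(1,0)$ for all
$A,B>0$. The half plane $v>0$ is invariant, so we may take for $V$ an arbitrarily small
half disc at $(1,0)$, where both concentrations are positive. The FitzHugh--Nagumo
kinetics $(-\alpha(v+a_1u-a_0),\,v-v^3+u)$, with $\alpha,a_1>0$, is asymptotically stable
at any fixed point with $v^2>1/3$. In both cases Theorem 1 gives systems that have exactly
the same homogeneous flow up to a smooth change of variables, and that have any number of
coexisting stable patterns, or hyperbolic attractors of arbitrarily large dimension. No
difference between the diffusion coefficients is needed. By the last statement of the
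theorem, these behaviors also occur for polynomial kinetics that approximate $h_*F$ on a
compact set.

The patterns of~\cite{pdp} are two--dimensional, and Theorem 1 holds on rectangles as well.
Regard $U$ as a stripe on $(-\ell,\ell)\times(0,\ell')$. The linearization splits into the
operators $\Lop-(j\pi/\ell')^2D$, $j\ge0$. Those with $j\ge1$ are uniformly stable for every
$\ell'$ if $d_1=d_2$, since the spectrum is merely shifted. They are uniformly stable for
small $\ell'$ in general, by the $L^2$ energy estimate. The center subspace and the Taylor
coefficients of $R$ are then unchanged, and the proof applies in a fractional power space
embedded in $C^0$. We thus obtain every rectangle when $d_1=d_2$, and all sufficiently
narrow ones otherwise.

We have shown that a single smooth conjugacy class of planar kinetics contains every
structurally stable finite--dimensional dynamics, and that countably many model families
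cannot reproduce its stable patterns with their relaxation rates. The mechanism is that
diffusion can hold a pattern in a region where the kinetics has no fixed point, and in such
a region all planar flows look alike. Our attractors are slow, small modulations of a
stationary pattern, and our kinetics are not derived from a chemical mechanism. The results
leave intact the similarities observed in~\cite{pdp}, as well as the reduction to the planar
flow for fixed kinetics and sufficiently fast diffusion~\cite{chs}. Nor do we exclude a model
family that matches patterns only topologically. By Theorem 1, however, such a family would
have to contain every structurally stable flow, whichever class it was meant to represent.
An explanation of why spots and labyrinths recur must use information about the kinetics that
is lost under a change of variables in the plane.

\end{document}
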